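\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\bs}{\bar{s}}
\newcommand{\De}{\Delta}
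\newcommand{\vpi}{\varpi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lcor}{\langle}
\newcommand{\rcor}{\rangle}
\DeclareMathOperator{\Fract}{Fract}

\begin{document}
\title[A short proof of the Berenstein--Zelevinsky conjecture]
{A short proof of the Berenstein--Zelevinsky \\ quantum cluster algebra conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goodearl and Yakimov that the quantized coordinate ring of a double Bruhat cell equals both the quantum cluster algebra and the upper quantum cluster algebra of its Berenstein--Zelevinsky seed. The base field is arbitrary, the deformation parameter is any non-root of unity with a square root in it, and shuffled signed words are treated at the same time. Homomorphisms from quantum Borel algebras extend the Berenstein--Zelevinsky minors to a triangular array, whose lattice paths are quantum seeds. The theorem is then obtained by comparing two explicit sets of generators. The proof uses no quantum nilpotent algebras, unique factorization, twist maps or canonical bases.
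\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Double Bruhat cells are among the examples that led Fomin and Zelevinsky to cluster algebras \cite{FZ,FZ1}. Let $G$ be a connected, simply connected, complex simple algebraic group of rank $r$, with opposite Borel subgroups $B^\pm$ and Weyl group $W$. Berenstein, Fomin and Zelevinsky \cite{BFZ} proved that the coordinate ring of
\[
G^{u,w} = B^+ u B^+ \cap B^- w B^-, \qquad u,w \in W,
\]
is an upper cluster algebra. Berenstein and Zelevinsky wrote down quantum seeds consisting of quantum minors and conjectured the same for the quantized coordinate ring $R_q[G^{u,w}]$, \cite[Conjecture 10.10]{BZ}.

After the work of Gei\ss, Leclerc and Schr\"oer \cite{GLS} on one Weyl group element in symmetric type, Goodearl and Yakimov \cite{GY2} proved the conjecture for unshuffled signed words. They also showed that the quantum cluster algebra equals the upper one. Their proof applies the general theory of quantum nilpotent algebras \cite{GY1} to a bicrossed product, classifies the prime elements of that product, and transports the resulting seed by a quantum twist map. Qin and Yakimov \cite{QY} extended the theorem to all signed words, using \cite{GY2} as an input.

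In this paper we prove these equalities directly. Fix reduced expressions
\begin{equation}
\label{reduced}
u = s_{i_1} \ldots s_{i_m}, \qquad w = s_{i_n} s_{i_{n-1}} \ldots s_{i_{m+1}},
\end{equation}
so that $i_1, \ldots, i_n$ is a word for $u$ followed by a word for $w^{-1}$. Put
\[
\sig_a := s_{i_1} \ldots s_{i_a} \quad (0 \le a \le m), \qquad
\tau_b := s_{i_{m+1}} \ldots s_{i_b} \quad (m \le b \le n).
\]

\begin{maintheorem*}
Let $\KK$ be a field of any characteristic and let $q \in \KK^*$ be a non-root of unity with $\sqrt q \in \KK$. For all $G$, $u$, $w$ as above, $\Fract R_q[G^{u,w}]$ has a quantum seed with

{\rm(1)} cluster variables $\De_{\vpi_i, w^{-1}\vpi_i}$ $(1 \le i \le r)$, $\De_{\vpi_{i_b}, \tau_{b-1}\vpi_{i_b}}$ $(n \ge b > m)$ and $\De_{\sig_a \vpi_{i_a}, \vpi_{i_a}}$ $(1 \le a \le m)$,

{\rm(2)} the exchangeable indices \eqref{ex} and the exchange matrix \eqref{BZmatr} of the signed word $(i_n, \ldots, i_{m+1}, -i_1, \ldots, -i_m)$.

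\noindent
The quantum cluster algebra and the upper quantum cluster algebra of this seed, with all frozen variables inverted, are both equal to $R_q[G^{u,w}]$. The same holds for the Berenstein--Zelevinsky seed of every shuffle of $(i_n, \ldots, i_{m+1})$ and $(-i_1, \ldots, -i_m)$.
\end{maintheorem*}

Write $R := R_q[G^{u,w}]$, and let $\cA \subseteq \cU$ be the two cluster algebras. The proof has three steps.

(I) We construct three homomorphisms $R_q[B^\pm] \to R$, using only $\mathfrak{sl}_2$-strings. One of them shows that $R$ is generated by $2r$ minors, the frozen minors and their inverses.

(II) The other two extend the rectangle of minors $\De_{\sig_a \la, \tau_b \la}$ to a triangle of elements $D^\la_{a,b} \in R$, $0 \le a \le b \le n$. Every monotone lattice path from $(0,n)$ to the diagonal is a quantum seed of $\cA$.

(III) The seed on the side $a=0$ has a triangular exchange matrix. A division algorithm shows that its upper bound $\cV \supseteq \cU$ is generated by elements of $R \cap \cA$, and a telescoping sum puts the generators from (I) in $\cV$. Thus
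\[
R \subseteq \cV \subseteq R \cap \cA \subseteq \cA \subseteq \cU \subseteq \cV .
\]

Besides textbook facts on quantum groups and quantum seeds, we quote three results: the quantum Laurent phenomenon \eqref{Laurent}, Joseph's results on $R_q[G]$ (Theorem \ref{tJoseph}), and the matrix identity \eqref{compat} of Berenstein and Zelevinsky, which is needed to state their conjecture. No result of \cite{GY2} or \cite{QY} is used.

Several ingredients have predecessors. The identities in Lemma \ref{lminors} are known \cite{FZ,BZ,GLS}, and their use as exchange relations goes back to \cite{BFZ,GLS}. The moves between paths are quantum versions of the flips and reflections of Shen and Weng \cite{SW}. Seeds indexed by chains of intervals also appear in \cite{GY1,KKOP}. Writing an exchange matrix as a sum over letters is the amalgamation of \cite{FG}, in a form close to that of \cite{GLSB}. Changes of frozen variables are instances of Fraser's quasi-homomorphisms \cite{Fr}. Qin \cite{Q} proved that the quantum upper cluster algebras of double Bott--Samelson cells are generated by fundamental variables, and Proposition \ref{pdivision} is an elementary form of that phenomenon. The maps in Theorem \ref{thom} are relatives of the isomorphisms with quantum Schubert cell algebras in \cite{Y,GY2}, and the sum \eqref{potential} is of the kind familiar from Berenstein--Kazhdan potentials \cite{BK}. What we add is the construction of the whole triangle inside $R$ and the two-sided comparison of generators. We do not reprove the other results of \cite{GY2}, or the mutation equivalence of seeds for different reduced expressions \cite{QY}.

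Sections \ref{qcl} and \ref{qg} contain the facts we need on quantum cluster algebras and quantum groups. Sections \ref{hom}, \ref{paths} and \ref{final} carry out steps (I), (II) and (III). We write $[a,b] := \{a, \ldots, b\}$, and $[f]_+$ for the componentwise maximum of $f$ and $0$.

\section{Quantum cluster algebras}
\label{qcl}
In this section we fix notation for quantum seeds and prove two general statements about them.

\subsection{Quantum seeds}
We follow \cite[Sections 3--5]{BZ} and \cite[Chapter 2]{GY1}. Let $I$ be a finite set and $\cF$ a division algebra over $\KK$. A \emph{toric frame} is a map $M : \Zset^I \to \cF$ with linearly independent values such that
\[
M(f) M(g) = \sqrt{q}^{\,\Lambda(f,g)} M(f+g)
\]
for an integral skew-symmetric form $\Lambda$, and such that the span $\cT$ of its values has $\Fract \cT = \cF$. It is determined by its \emph{cluster variables} $x_j := M(e_j)$.

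Let $\ex \subseteq I$; the other indices are \emph{frozen}. A \emph{quantum seed} $(M, \wB)$ consists of a toric frame and an integer $I \times \ex$ matrix whose columns $\bb^k$ satisfy $\Lambda(\bb^k, e_j) = 2 \sd_k \de_{jk}$ for some positive integers $\sd_k$. Its \emph{mutation} at $k \in \ex$ is the quantum seed
\[
\mu_k(M, \wB) := (\rho \circ M \circ E, \; E \wB F),
\]
which has the same integers $\sd_j$. Here $E$ and $F$ are the involutions of $\Zset^I$ and $\Zset^{\ex}$ given by
\[
E e_k = -e_k + [-\bb^k]_+, \quad F e_k = -e_k, \quad E e_j = e_j, \quad F e_j = e_j + [b_{kj}]_+ e_k \quad (j \ne k),
\]
and $\rho$ is the automorphism of $\cF$ with
\begin{equation}
\label{rho}
\rho(M(f)) = \begin{cases} M(f), & \text{if } f_k = 0, \\ M(f) + M(f + \bb^k), & \text{if } f_k = -1. \end{cases}
\end{equation}
Thus only $x_k$ changes, and it is replaced by
\[
x'_k = M(-e_k + [-\bb^k]_+) + M(-e_k + [\bb^k]_+).
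\]
The mutated seed has the quantum torus $\cT^{[k]} := \rho(\cT)$.

The \emph{quantum cluster algebra} $\cA$ is generated by the cluster variables of all seeds obtained by iterated mutation and the inverses of the frozen variables. The \emph{upper quantum cluster algebra} $\cU$ is the intersection of the quantum tori of those seeds. The quantum Laurent phenomenon (\cite[Corollary 5.2]{BZ}, and \cite[Theorem 2.15]{GY1} over any field) is the first inclusion in
\begin{equation}
\label{Laurent}
\cA \subseteq \cU \subseteq \cV := \cT \cap \bigcap_{k \in \ex} \cT^{[k]} .
\end{equation}
The algebra $\cV$ is the \emph{upper bound} of the seed.

\subsection{Changes of frozen variables}
Call $g \in GL(\Zset^I)$ a \emph{frozen change} if $(gf)_k = f_k$ for all $f \in \Zset^I$ and $k \in \ex$. Say that a rational skew-symmetric $I \times I$ matrix $\Omega$ \emph{represents} $\wB$ if $\bb^k = \sd_k \Omega e_k$ for all $k \in \ex$.

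\begin{lemma}
\label{lchange}
Let $(M, \wB)$ be a quantum seed and $g$ a frozen change.

{\rm(a)} $(Mg, g^{-1}\wB)$ is a quantum seed with the same algebras $\cA$ and $\cU$.

{\rm(b)} If $\Omega$ represents $\wB$, then $g^{-1} \Omega (g^{-1})^T$ represents $g^{-1}\wB$, and $E \Omega E^T$ represents $E \wB F$.
\end{lemma}

\begin{proof}
(a) The pair is a quantum seed because $\Lambda(\bb^k, g e_j) = 2 \sd_k \de_{jk}$. The two seeds have the same torus and the same frozen Laurent monomials, and their exchangeable variables agree up to scalars and such monomials. So it suffices to show that their mutations at $k$ again differ by a frozen change. They have the same $F$, and the same $\rho$ by \eqref{rho}. If $E_1$ is the matrix $E$ of the second seed, then $g_1 := E g E_1$ is a frozen change, and
\[
(\rho M g E_1, \; E_1 g^{-1} \wB F) = (\rho M E g_1, \; g_1^{-1} E \wB F).
\]

(b) We have $(g^{-1})^T e_k = e_k$ for $k \in \ex$, which gives the first claim. For the second, $E^T e_k = -e_k$ and $E^T e_j = e_j + [-b_{jk}]_+ e_k$ for $j \neq k$. Since $\sd_j b_{jk} = -\sd_k b_{kj}$, we get $\sd_j \Omega E^T e_j = \wB F e_j$ for all $j \in \ex$.
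\end{proof}

\subsection{Generators of upper bounds}
Suppose that $I$ is totally ordered. Let $\cT_{<k}$, $\cT_{\le k}$ and $\cT_{\ne k}$ be the subtori of $\cT$ on the indicated variables.

\begin{proposition}
\label{pdivision}
Assume that $j \mapsto j^+$ is an injective map $\ex \to I$ such that, for every $j \in \ex$,

{\rm(i)} $j^+ > j$, and the last nonzero entry of $\bb^j$ is $\pm 1$ in position $j^+$;

{\rm(ii)} there is an element $z_j \in \cV$ with $z_j - x_j^{-1} x_{j^+} \in \cT_{<j^+}$.

\noindent
Then $\cV$ is generated by the $z_j$, the $x_k$, and the inverses of the frozen $x_k$.
\end{proposition}

\begin{proof}
Let $j \in \ex$. Both $\cT$ and $\cT^{[j]}$ are graded subrings of $\bigoplus_l \Fract(\cT_{\ne j}) x_j^l$, in which $x'_j$ has degree $-1$. Hence
\begin{equation}
\label{twotori}
\cT \cap \cT^{[j]} = \bigoplus_{l \ge 0} \cT_{\ne j}\, x_j^l \; \oplus \; \bigoplus_{l>0} \cT_{\ne j} \,(x'_j)^l .
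\end{equation}
The exponents of $x_{j^+}$ in the two terms of $x'_j$ differ by $1$, and $\cT$ is a domain. This gives:

$(*)$ If $f \in \cT \cap \cT^{[j]}$ involves $x_j^{-l}$ with $l>0$, then the largest and the smallest exponent of $x_{j^+}$ in $f$ differ by at least $l$.

Let $S \subseteq \cV$ be the subalgebra generated by the listed elements. We show $\cV \cap \cT_{\le k} \subseteq S$ by induction on $k$. Take $f \in \cV \cap \cT_{\le k}$. If $k \in \ex$, then $f$ involves no negative power of $x_k$, by $(*)$. If $k$ is frozen, we arrange this by multiplying $f$ by a power of $x_k$. So
\[
f = f_0 + f_1 x_k + \cdots + f_d x_k^d, \qquad f_0, \ldots, f_d \in \cT_{<k},
\]
and we use a second induction on $d$. The case $d=0$ is the first inductive hypothesis. For $d>0$, put $(h,z) := (f_d x_l^d, z_l)$ if $k = l^+$ for some $l \in \ex$, and $(h,z) := (f_d, x_k)$ otherwise. We claim that $h \in \cT^{[j]}$ for every $j \in \ex$.

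If $j^+ < k$, then $x'_j$ does not involve $x_k$, so \eqref{twotori} is graded by the exponent of $x_k$. It therefore contains $f_d$, and also $h$. If $j^+ > k$, then by $(*)$ neither $f$ nor $h$ involves a negative power of $x_j$. If $j^+ = k$, then $j = l$, and by $(*)$ the exponents of $x_l$ in $f$ are at least $-d$. Again $h$ involves no negative power of $x_j$. This proves the claim.

Hence $h \in \cV \cap \cT_{<k} \subseteq S$. Subtracting a scalar multiple of $h z^d \in S$ from $f$ leaves a polynomial in $x_k$ of degree less than $d$.
\end{proof}

\section{Quantum groups}
\label{qg}
This section collects the standard material on quantum minors, quantum Borel algebras and quantum double Bruhat cells that is used later.

\subsection{Extremal vectors}
Let $\cP \supset \cP^+$ be the weight lattice and the dominant weights of $\g = \mathrm{Lie}\, G$. Let $\al_i$ and $\vpi_i$ be the simple roots and fundamental weights. Normalize the invariant form by $\lcor \al, \al \rcor = 2$ for short roots, and put
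\[
d_i := \lcor \al_i, \al_i \rcor/2, \quad q_i := q^{d_i}, \quad \al_i^\vee := \al_i/d_i, \quad c_{ij} := \lcor \al_i^\vee, \al_j \rcor,
\]
\[
\nu_i := \vpi_i + s_i \vpi_i = 2 \vpi_i - \al_i = - \sum_{j \ne i} c_{ji} \vpi_j \in \cP^+ .
\]
We use the Hopf algebra $U_q(\g)$ of \cite[Chapter 4]{Ja}, with generators $X_i^\pm$, $K_i^{\pm1}$. The coproduct sends $X_i^+$ to $X_i^+ \otimes 1 + K_i \otimes X_i^+$ and $X_i^-$ to $X_i^- \otimes K_i^{-1} + 1 \otimes X_i^-$. Let $U^\pm$ and $U^0$ be the usual subalgebras, and $\cB^\pm := U^\pm U^0$.

All modules are finite dimensional of type one, hence semisimple. Duals are viewed as right modules. A covector has \emph{weight} $\ga$ if it vanishes on the weight spaces for all weights other than $\ga$. If a vector $y$ of weight $\ga$ is killed by $X_i^\pm$, set
\[
\bs_i y := (X_i^\mp)^{(N)} y, \qquad N := |\lcor \ga, \al_i^\vee \rcor|,
\]
using divided powers. If a covector $\xi$ of weight $\ga$ is killed by $X_i^\pm$, set $\xi \bs_i := \xi (X_i^\mp)^{(N)}$.

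For $\la \in \cP^+$ and $\ga \in W\la$, the simple module $V(\la)$ has the \emph{extremal vector} $v_\ga$, obtained from a fixed highest weight vector $v_\la$ by operators $\bs_i$, \cite[Proposition 39.3.7]{L}. Let $\xi_\ga$ be the covector of weight $\ga$ with $\xi_\ga(v_\ga) = 1$. The representation theory of $U_q(\mathfrak{sl}_2)$ and the formula for the coproduct of a divided power \cite[\S 4.9]{Ja} give:

(E1) If $\pm \lcor \ga, \al_i \rcor \ge 0$, then $X_i^\pm v_\ga = 0$, $\xi_\ga X_i^\mp = 0$, $\bs_i v_\ga = v_{s_i \ga}$ and $\xi_\ga \bs_i = \xi_{s_i\ga}$.

(E2) If weight vectors $y, y'$ are both killed by $X_i^+$, or both by $X_i^-$, then so is $y \otimes y'$, and $\bs_i(y \otimes y') = \bs_i y \otimes \bs_i y'$.

(E3) If a weight vector $y$ is killed by $X_i^\pm$, then $\KK[X_i^\mp]\, y = \KK[X_i^\pm]\, \bs_i y$.

\noindent
The mirror images of (E2) and (E3) hold for covectors.

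\subsection{Quantum minors}
The algebra $R_q[G]$ consists of the matrix coefficients $c_{\xi,y} : X \mapsto \xi(Xy)$, with $c_{\xi,y} c_{\xi',y'} = c_{\xi \otimes \xi', y \otimes y'}$. It is $\cP \times \cP$-graded by the weights of $\xi$ and $y$. The \emph{quantum minors} are $\De_{\ga,\de} := c_{\xi_\ga, v_\de}$, for $\ga$ and $\de$ in the same $W$-orbit.

Let $\xi \in V(\mu)^*$, $\xi'$ and $y$ have weights $\ga$, $\ga'$ and $\de$. The $R$-matrix (\cite[Theorem 7.3, \S 8.30]{Ja}, see also \cite[Section 2]{Y}) gives
\begin{equation}
\label{Rmatrix}
c_{\xi, v_\mu} c_{\xi', y} = q^{\lcor \ga, \ga' \rcor - \lcor \mu, \de \rcor} c_{\xi', y} c_{\xi, v_\mu}
+ \sum_{\beta > 0} \kappa_\beta \sum_l c_{\xi X^+_{\beta,l}, v_\mu} \, c_{\xi' X^-_{\beta,l}, y} .
\end{equation}
Here $\kappa_\beta \in \KK^*$, and $\{X^\pm_{\beta,l}\}_l$ are bases of the weight spaces $U^\pm_{\pm\beta}$, dual for the Rosso--Tanisaki form. This form is nondegenerate because $q$ is not a root of unity, \cite[\S 8.30]{Ja}.

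\begin{lemma}
\label{lminors}
Let $\la, \mu \in \cP^+$ and $\sig, \sig', \tau, \tau' \in W$.

{\rm(a)} $\De_{\sig\la, \tau\la} \De_{\sig\mu, \tau\mu} = \De_{\sig(\la+\mu), \tau(\la+\mu)}$.

{\rm(b)} If the lengths add in the products $\sig\sig'$ and $\tau\tau'$, then
\[
\De_{\sig\sig'\mu, \tau\mu} \De_{\sig\la, \tau\tau'\la} = q^{\lcor \sig'\mu, \la \rcor - \lcor \mu, \tau'\la \rcor} \De_{\sig\la, \tau\tau'\la} \De_{\sig\sig'\mu, \tau\mu} .
\]

{\rm(c)} If $\sig s_i > \sig$ and $\tau s_i > \tau$, then
\[
\De_{\sig\vpi_i, \tau\vpi_i} \De_{\sig s_i \vpi_i, \tau s_i \vpi_i} - q_i \De_{\sig\vpi_i, \tau s_i \vpi_i} \De_{\sig s_i \vpi_i, \tau\vpi_i} = \De_{\sig\nu_i, \tau\nu_i} .
\]
\end{lemma}

\begin{proof}
First let $\sig = \tau = 1$. Part (a) holds because $v_\la \otimes v_\mu$ is a highest weight vector. Part (b) is \eqref{Rmatrix} with $\xi' = \xi_\la$. For (c), the vector $v_{\vpi_i} \otimes v_{s_i\vpi_i} - q_i v_{s_i \vpi_i} \otimes v_{\vpi_i}$ is a highest weight vector of weight $\nu_i$, and $\xi_{\vpi_i} \otimes \xi_{s_i \vpi_i}$ takes the value $1$ on it.

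Now we induct on lengths. When $\tau$ is replaced by a longer element $s_j \tau$ that still satisfies the hypotheses, all extremal vectors in the identity for $\tau$ are killed by $X_j^+$. By (E1) and (E2), the operator $c_{\xi,y} \mapsto c_{\xi, (X_j^-)^{(N)} y}$ on $R_q[G]$, for the appropriate $N$, turns that identity into the one for $s_j\tau$. The element $\sig$ is treated in the same way with covectors.
\end{proof}

\subsection{Quantum double Bruhat cells}
Let $R^\pm \subset R_q[G]$ be the subalgebra spanned by the $c_{\xi, v_{\pm\la}}$, $\la \in \cP^+$. Let $I_u^+$ be spanned by the $c_{\xi, v_\la}$ with $\xi(U^+ v_{u\la}) = 0$, and $I_w^-$ by the $c_{\xi, v_{-\la}}$ with $\xi(U^- v_{-w\la}) = 0$. Put
\[
I_{u,w} := I_u^+ R^- + R^+ I_w^-, \qquad
\cE_{u,w} := q^{\Zset} \{ \De_{u\la,\la} \De_{-w\mu,-\mu} \mid \la, \mu \in \cP^+ \} .
\]
The following is due to Joseph \cite[Propositions 9.2.2, 10.3.5, Theorem 10.3.4]{J}. For our generality of $\KK$ and $q$ see \cite[Section 2]{Y}.

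\begin{theorem}
\label{tJoseph}
The algebra $R_q[G]$ is noetherian and equals $R^+R^- = R^-R^+$. The subspace $I_{u,w}$ is a graded completely prime ideal, and the image of $\cE_{u,w}$ in $R_q[G]/I_{u,w}$ is a multiplicative set of nonzero normal elements. The localization
\[
R = R_q[G^{u,w}] := (R_q[G]/I_{u,w})[\cE_{u,w}^{-1}]
\]
has no nonzero graded prime ideal.
\end{theorem}

A maximal proper $\cP \times \cP$-graded ideal is prime, so $0$ is the only proper graded ideal of $R$. Elements of $R_q[G]$ and their images in quotients are denoted by the same symbols.

\subsection{Quantum Borel algebras}
Let $R_q[B^\pm]$ be the algebra of restrictions of elements of $R_q[G]$ to $\cB^\pm$. The restriction $e^\ga$ of $\De_{\ga,\ga}$ is a character. We have $e^\ga e^\de = e^{\ga+\de}$, and $e^\ga$ commutes up to a scalar with every homogeneous element.

\begin{lemma}
\label{lBorel}
{\rm(a)} $R_q[B^\pm]$ is spanned by the elements $e^\ga c_{\xi, v_{\mp\la}}$, where $\ga \in \cP$ and $\la \in \cP^+$. Also $R_q[B^+]$ is spanned by the elements $e^\ga c_{\xi_\la, y}$.

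{\rm(b)} $R_q[B^-]$ is generated by the $e^\ga$ and the $\De_{s_i\vpi_i, \vpi_i}$, $i \in [1,r]$.
\end{lemma}

\begin{proof}
(a) Restrict $R_q[G] = R^\pm R^\mp$ to $\cB^\pm$, where $R^\pm$ restricts to a span of characters. The second statement follows by applying the antipode.

(b) The Rosso--Tanisaki form \cite[\S 6.12]{Ja} defines an antihomomorphism $U^+ \to (\cB^-)^*$ that sends $X_i^+$ to a nonzero multiple of $e^{-\vpi_i} \De_{s_i\vpi_i,\vpi_i}$. An element of $R_q[B^-]$ of degree $(-\beta, 0)$ is determined by its restriction to $U^-_{-\beta}$, so by nondegeneracy it lies in the image. Every homogeneous element is some $e^\ga$ times one of these.
\end{proof}

\section{Homomorphisms from quantum Borel algebras}
\label{hom}
In this section we construct three homomorphisms to $R$ and deduce a generating set of $R$. Classically, $x \in G^{u,w}$ can be written as $b_1 \bar u n_1 = n_2 \bar u b_2 = b_3 \bar w n_3$, where $b_1, b_2 \in B^+$, $b_3 \in B^-$, and $n_1, n_2, n_3$ lie in unipotent groups of dimensions $m$, $m$, $n-m$. The homomorphisms quantize the maps $x \mapsto b_1, b_2, b_3$.

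\subsection{Statements of the results}

\begin{theorem}
\label{thom}
There are algebra homomorphisms $\phi_1, \phi_2 : R_q[B^+] \to R$ and $\psi : R_q[B^-] \to R$ such that, for all $\la \in \cP^+$ and all $\xi$, $y$,
\begin{align*}
\phi_1(c_{\xi, v_{u\la}}) &= c_{\xi, v_\la}, & \phi_2(c_{\xi_\la, y}) &= c_{\xi_{u\la}, y}, \\
\psi(c_{\xi, v_\la}) &= c_{\xi, v_{w^{-1}\la}}, & \psi(c_{\xi, v_{-w\la}}) &= c_{\xi, v_{-\la}} .
\end{align*}
\end{theorem}

In particular $\De_{\la, w^{-1}\la} = \psi(e^\la)$ is a unit of $R$.

\begin{corollary}
\label{cgen}
The algebra $R$ is generated by the elements
\[
\De_{\vpi_i,\vpi_i}, \quad \De_{s_i\vpi_i, w^{-1}\vpi_i}, \quad \De_{\vpi_i, w^{-1}\vpi_i}^{\pm1}, \quad \De_{u\vpi_i,\vpi_i}^{-1}, \qquad i \in [1,r].
\]
\end{corollary}

\begin{proof}
Let $S$ be the subalgebra they generate. By Lemma \ref{lBorel}(b), $S$ contains the image of $\psi$. Hence it contains the image of $R^-$ and the elements $\De_{-w\la,-\la}^{-1} = \psi(e^{w\la})$. By Lemma \ref{lminors}(a) it contains all $\De_{u\la,\la}^{-1}$ and all $\De_{\mu,\mu} = c_{\xi_\mu, v_\mu}$.

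Take $\xi' = \xi_{s_i\vpi_i}$ and $y = v_{w^{-1}\vpi_i}$ in \eqref{Rmatrix}. Only $\beta = \al_i$ contributes to the sum, and its contribution is a nonzero multiple of $c_{\xi X_i^+, v_\mu} \De_{\vpi_i, w^{-1}\vpi_i}$. So $c_{\xi, v_\mu} \in S$ implies $c_{\xi X_i^+, v_\mu} \in S$ for weight covectors $\xi$. Since $V(\mu)^* = \xi_\mu U^+$, the algebra $S$ contains the image of $R^+$. Theorem \ref{tJoseph} now gives $S = R$.
\end{proof}

\subsection{The ideal $I_{u,w}$ as an annihilator}
Consider the subspaces
\[
C^- := \KK[X^-_{i_1}] \ldots \KK[X^-_{i_m}], \qquad C^+ := \KK[X^+_{i_n}] \ldots \KK[X^+_{i_{m+1}}],
\]
\[
C := C^- U^0 C^+ = C^+ U^0 C^-
\]
of $U_q(\g)$. The last equality follows from $\KK[X_i^-] U^0 \KK[X_j^+] = \KK[X_j^+] U^0 \KK[X_i^-]$. The space $C$ is a product of subcoalgebras and is stable under left and right multiplication by $U^0$. So its annihilator $C^\perp \subset R_q[G]$ is a graded ideal.

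For $\Gamma \subseteq \cP$, a \emph{$\Gamma$-vector} is a weight vector $y$ in a direct sum of modules, each of whose components has the form $v_{\ga_1} \otimes \cdots \otimes v_{\ga_l}$ with $\ga_1, \ldots, \ga_l \in \Gamma$. For $\sig \in W$, let $y^\sig$ be obtained by replacing each $\ga_j$ by $\sig\ga_j$. We define $\Gamma$-covectors likewise. Put
\[
\Gamma_u := \cP^+ \cup (-u^{-1}\cP^+), \qquad \Gamma_w := (-\cP^+) \cup w^{-1}\cP^+ .
\]

\begin{lemma}
\label{lstrings}
{\rm(a)} $C y \subseteq \cB^+ y^u$ for every $\Gamma_u$-vector $y$.

{\rm(b)} $\xi^u C \subseteq \xi \cB^+$ for every $\cP^+$-covector $\xi$.

{\rm(c)} $C y \subseteq \cB^- y^w$ for every $\Gamma_w$-vector $y$.
\end{lemma}

\begin{proof}
(a) If a weight vector $y'$ is killed by $X_i^+$, then (E3) gives
\[
\KK[X_i^-] \cB^+ y' = \cB^+ \KK[X_i^-] y' \subseteq \cB^+ \bs_i y' .
\]
Since \eqref{reduced} is reduced, $\lcor s_{i_{a+1}} \ldots s_{i_m} \ga, \al_{i_a} \rcor \ge 0$ for all $\ga \in \Gamma_u$ and $a \in [1,m]$. By (E1) and (E2) we can therefore apply the inclusion for $i = i_m, \ldots, i_1$ in turn, starting from $y' = y$. This gives $Cy \subseteq C^- \cB^+ y \subseteq \cB^+ y^u$.

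(b) Use the mirror argument with $C \subseteq \cB^+ C^-$ and $i = i_1, \ldots, i_m$. It applies because $\lcor \sig_{a-1}^{-1} u \la, \al_{i_a} \rcor \le 0$ for $\la \in \cP^+$.

(c) This is (a) with the signs interchanged, using $C \subseteq C^+ \cB^-$.
\end{proof}

\begin{lemma}
\label{lideal}
We have $I_{u,w} = C^\perp$. The minors $\De_{\sig_a\la, \tau_b\la}$, for $a \le m \le b$ and $\la \in \cP^+$, are nonzero in $R$.
\end{lemma}

\begin{proof}
Lemma \ref{lstrings}(a),(c) for $y = v_{\pm\la}$ gives $I_{u,w} \subseteq C^\perp$. By (E1) there are monomials $Y^\pm \in C^\pm$ with $Y^- v_\la = v_{u\la}$ and $Y^+ v_{-\mu} = v_{-w\mu}$. Then $Y^- Y^+ (v_\la \otimes v_{-\mu})$ is a nonzero multiple of $v_{u\la} \otimes v_{-w\mu}$, plus terms whose second factor has lower weight. So $C^\perp$ does not meet $\cE_{u,w}$, and it generates a proper graded ideal of $R$. That ideal is zero, whence $C^\perp = I_{u,w}$.

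For the second statement, (E1) gives $v_\la \in C^+ v_{\tau_b\la}$ and $v_{\sig_a\la} \in C^- v_\la$.
\end{proof}

\subsection{Proof of Theorem \ref{thom}}
Let $A \subseteq R_q[B^+]$ be the subalgebra generated by the $c_{\xi, v_{u\ga}}$ with $\ga \in \Gamma_u$. We claim that $c_{\xi, v_{u\ga}} \mapsto c_{\xi, v_\ga}$ defines a homomorphism $A \to R$.

Suppose that a noncommutative polynomial in these generators vanishes on $\cB^+$. Because $\cB^+ U^0 = \cB^+$, so does each of its parts with a fixed total weight of the vectors. Such a part equals $c_{\xi, y^u}$ for a $\Gamma_u$-vector $y$ and some covector $\xi$, and its proposed image is $c_{\xi,y}$. As $\xi(\cB^+ y^u) = 0$, Lemmas \ref{lstrings}(a) and \ref{lideal} give $c_{\xi,y} \in I_{u,w}$. This proves the claim.

The algebra $A$ contains all $c_{\xi, v_{-\la}}$ and all $e^{u\la}$ with $\la \in \cP^+$. By Lemma \ref{lBorel}(a), $R_q[B^+]$ is the Ore localization of $A$ at the elements $e^{u\la}$. These are sent to the units $\De_{u\la,\la}$, so the homomorphism extends to $R_q[B^+]$. This is $\phi_1$.

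The same argument constructs the other two maps. For $\phi_2$, use $c_{\xi_\la,y} \mapsto c_{\xi_{u\la},y}$ and Lemma \ref{lstrings}(b), and localize at the $e^\la$, which go to $\De_{u\la,\la}$. For $\psi$, use $c_{\xi, v_{w\ga}} \mapsto c_{\xi,v_\ga}$ for $\ga \in \Gamma_w$ and Lemma \ref{lstrings}(c), and localize at the $e^{-w\la}$, which go to $\De_{-w\la,-\la}$. \qed

\section{Quantum seeds associated to lattice paths}
\label{paths}
In this section we place the Berenstein--Zelevinsky seeds in a family of $2^n$ seeds, all of which define the same quantum cluster algebra.

\subsection{A triangle of elements of $R$}
For $0 \le a \le b \le n$ and $\la \in \cP^+$, define
\[
D^\la_{a,b} := \begin{cases}
\phi_1(\De_{\sig_a\la, \sig_b\la}), & \text{if } b \le m, \\
\De_{\sig_a\la, \tau_b\la}, & \text{if } a \le m \le b, \\
\phi_2(\De_{\tau_a\la, \tau_b\la}), & \text{if } m \le a.
\end{cases}
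\]
By Theorem \ref{thom} the three formulas agree where they overlap. Abbreviate $D^i_{a,b} := D^{\vpi_i}_{a,b}$. Give the edge $(a-1,b) \to (a,b)$ the \emph{color} $i_a$ and the \emph{sign} $-1$. Give the edge $(a,b) \to (a,b-1)$ the color $i_b$ and the sign $+1$.

Every edge and every unit square lies in one of the three regions. So Lemma \ref{lminors} and the identity $e^\ga e^\de = e^{\ga+\de}$ give the following.

(D1) At each vertex, $D^\la D^\mu = D^{\la+\mu}$. The element $D^j$ is constant along edges whose color is not $j$.

(D2) Let $1 \le a<b \le n$ and $i_a = i_b = i$. Put
\[
\begin{pmatrix} t_{00} & t_{01} \\ t_{10} & t_{11} \end{pmatrix} :=
\begin{pmatrix} D^i_{a-1,b-1} & D^i_{a-1,b} \\ D^i_{a,b-1} & D^i_{a,b} \end{pmatrix}.
\]
The element $\Pi := D^{\nu_i}$ is the same at the four corners and commutes with the four entries. For $t \in \{t_{01}, t_{10}\}$,
\[
t_{00} t = q_i t\, t_{00}, \quad t\, t_{11} = q_i t_{11} t, \quad t_{01}t_{10} = t_{10}t_{01}, \quad t_{00}t_{11} - q_i t_{01}t_{10} = \Pi .
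\]

(D3) The elements $D^\la_{0,n}$ and $D^\la_{a,a}$ are units of $R$. If $i = i_a$, then $D^i_{a-1,a-1} D^i_{a,a} = D^{\nu_i}_{a,a} = D^{\nu_i}_{a-1,a-1}$.

\subsection{Statement of the result}
A \emph{path} $\pp$ is a sequence of edges $P_0 \to \cdots \to P_n$ with $P_0 = (0,n)$; it ends on the diagonal. Let $\eta(k)$ and $\ep(k)$ be the color and the sign of its $k$-th edge. Every sequence of $n$ signs occurs for exactly one path.

Put $I := [-r,-1] \sqcup [1,n]$, $\eta(-i) := i$ and $P_{-i} := P_0$. Let $k^-$ and $k^+$ be the previous and the next index with the same color as $k$, where $k^+ := \infty$ if there is none. Define
\begin{equation}
\label{ex}
x_k := D^{\eta(k)}_{P_k} \quad (k \in I), \qquad \ex := \{ k \in [1,n] \mid k^+ \ne \infty \},
\end{equation}
and let $\wB_\pp$ be the $I \times \ex$ matrix with entries
\begin{equation}
\label{BZmatr}
b_{jk} := \begin{cases}
-\ep(k), & \text{if } j = k^-, \\
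\ep(j), & \text{if } j = k^+, \\
-\ep(k) c_{\eta(j)\eta(k)}, & \text{if } j<k<j^+<k^+, \; \ep(k) = \ep(j^+), \\
 & \text{or } j<k<k^+<j^+, \; \ep(k) = -\ep(k^+), \\
\ep(j) c_{\eta(j)\eta(k)}, & \text{if } k<j<k^+<j^+, \; \ep(j) = \ep(k^+), \\
 & \text{or } k<j<j^+<k^+, \; \ep(j) = -\ep(j^+), \\
0, & \text{otherwise}.
\end{cases}
\end{equation}

The paths ending at $(m,m)$ stay in the rectangle $a \le m \le b$. Their signed words $(\ep(k)\eta(k))_{k}$ are the shuffles in the Main Theorem. For such a path, $x_k = \De_{\ga_k,\de_k}$, where $(\ga_k, \de_k) := (\sig_a \vpi_{\eta(k)}, \tau_b \vpi_{\eta(k)})$ and $(a,b) = P_k$. These minors and $\wB_\pp$ form the \emph{Berenstein--Zelevinsky seed} of the signed word, \cite[Eq. (8.7), Section 10]{BZ}. The unshuffled word corresponds to the path through $(0,m)$.

\begin{theorem}
\label{tpaths}
There is a division subalgebra $\cF \subseteq \Fract R$ such that, for every path $\pp$, the elements $x_k$ are the cluster variables of a quantum seed $(M_\pp, \wB_\pp)$ of $\cF$. The algebras $\cA$ and $\cU$ of this seed do not depend on $\pp$.
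\end{theorem}

Every vertex lies on a path, and the variables at the two ends of a path are frozen. Therefore
\begin{equation}
\label{inboth}
0 \ne D^i_{a,b} \in R \cap \cA, \qquad (D^i_{a,a})^{-1}, \; (D^i_{0,n})^{-1} \in R \cap \cA .
\end{equation}

\begin{example}
Let $G = SL_2$ and $u = w = s_1$, so $m=1$ and $n=2$. The triangle has one unit square, whose entries $t_{00}, t_{01}, t_{10}, t_{11}$ are the standard generators of $R_q[SL_2]$, and $\Pi = 1$. The other two entries are $D^1_{0,0} = D^1_{2,2} = t_{10}^{-1}$. The four paths have the clusters $(t_{01}, t_{00}, t_{10}^{\pm1})$ and $(t_{01}, t_{11}, t_{10}^{\pm1})$.
\end{example}

\subsection{The Berenstein--Zelevinsky seed}
\label{initial}
Let $\pp$ end at $(m,m)$. The $x_k$ are nonzero by Lemma \ref{lideal}. Put $\kappa_{kj} := \lcor \ga_k, \ga_j \rcor - \lcor \de_k, \de_j \rcor$. By Lemma \ref{lminors}(b), $x_k x_j = q^{\Lambda(e_k,e_j)} x_j x_k$, where $\Lambda$ is the skew-symmetric form with $\Lambda(e_k,e_j) = \kappa_{kj}$ for $k \ge j$. Berenstein and Zelevinsky proved the matrix identity
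\begin{equation}
\label{compat}
\Lambda(\bb^k, e_j) = 2 d_{\eta(k)} \de_{jk}, \qquad k \in \ex, \; j \in I,
\end{equation}
see \cite[Theorem 8.3 and Section 10]{BZ}.

It remains to see that the Laurent monomials in the $x_k$ are linearly independent. They are homogeneous, and they are eigenvectors for conjugation by each $x_k$. So it suffices to show that no $f \in \Zset^I \setminus \{0\}$ satisfies
\[
\textstyle \sum_j f_j \ga_j = \sum_j f_j \de_j = 0 \qquad \text{and} \qquad \Lambda(e_k, f) = 0 \;\; \text{for all } k \in I .
\]
Given such an $f$, let $l$ be the largest index with $f_l \ne 0$. The weights $\ga_{-i} = \vpi_i$ are independent, so $l > 0$. Let $k := l^-$. As $x_k$ is a minor at the vertex $P_{l-1}$, Lemma \ref{lminors}(b) gives $\Lambda(e_k,e_j) = \kappa_{kj}$ for all $j<l$. Hence
\[
\textstyle 0 = \Lambda(e_k,f) = \sum_j f_j \kappa_{kj} - 2 f_l \kappa_{kl} = -2 f_l \kappa_{kl} .
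\]
But $\kappa_{kl} = \pm \lcor \vpi_{\eta(l)}, \al_{\eta(l)} \rcor \neq 0$, a contradiction.

Thus we have a quantum seed, with $\sd_k = d_{\eta(k)}$, of the division algebra $\cF$ generated by the $x_k$.

\subsection{The exchange matrix as a sum over edges}
Let $\pp$ be any path. For $k \in [0,n]$, let $\ell_k$ be the linear map on weights with $\ell_k(\vpi_i) = e_j$, where $j$ is the last index $\le k$ of color $i$. By (D1), $\ell_k(\la)$ is the exponent vector of the monomial $D^\la_{P_k}$. With $f \wedge g := f g^T - g f^T$, put
\begin{equation}
\label{Omega}
\Omega_\pp := \frac12 \sum_{k=1}^n \ep(k) \, (e_k - e_{k^-}) \wedge \ell_k(\al^\vee_{\eta(k)}) .
\end{equation}
Since $\ell_k(\la) - \ell_{k-1}(\la) = \lcor \la, \al^\vee_{\eta(k)} \rcor (e_k - e_{k^-})$, one may replace $\ell_k$ by $\ell_{k-1}$ in the $k$-th summand.

\begin{lemma}
\label{lOmega}
The matrix $\Omega_\pp$ represents $\wB_\pp$. For $k \in \ex$, $i = \eta(k)$ and $l = k^+$,
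\begin{multline}
\label{column}
\bb^k = \ep(l) \big( e_l - \tfrac12 \ell_l(\nu_i) \big) - \ep(k) \big( e_{k^-} - \tfrac12 \ell_k(\nu_i) \big) \\
+ \tfrac12 \sum_{k<j<l} \ep(j) c_{\eta(j) i} (e_j - e_{j^-}) .
\end{multline}
\end{lemma}

\begin{proof}
Only the summands $k, \ldots, l$ of \eqref{Omega} involve $e_k$. Using $\al_i = 2\vpi_i - \nu_i$, one finds that $d_i \Omega_\pp e_k$ is the right side of \eqref{column}. Its entries of color $i$ agree with \eqref{BZmatr}. Its $j$-th entry for $\eta(j) \ne i$ vanishes unless $j<l$ and $j^+>k$. In that case it is $\frac12 c_{\eta(j)i}(\ep' + \ep'')$, where
\[
\ep' = \begin{cases} -\ep(k), & j<k, \\ \ep(j), & j>k, \end{cases}
\qquad
\ep'' = \begin{cases} \ep(l), & j^+>l, \\ -\ep(j^+), & j^+<l. \end{cases}
\]
These are the four remaining cases of \eqref{BZmatr}.
\end{proof}

\subsection{Proof of Theorem \ref{tpaths}}
Any two sequences of signs are connected by interchanges of adjacent opposite signs and by changes of the last sign. Suppose that $\pp$ gives a quantum seed $(M, \wB_\pp)$ with $\sd_k = d_{\eta(k)}$, and let $\pp'$ differ from $\pp$ by one such move. In view of \S\ref{initial} and Lemma \ref{lchange}(a), it suffices to show that the data for $\pp'$ arise from this seed by a renumbering, a mutation or a frozen change. We compute the exchange matrices by Lemmas \ref{lchange}(b) and \ref{lOmega}.

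\emph{Case 1: edges $k$, $k+1$ of opposite signs and colors $i \ne j$ are interchanged.} By (D1), the variables are only renumbered by the transposition $(k,k+1)$. Put $f := e_k - e_{k^-}$ and $f' := e_{k+1} - e_{(k+1)^-}$. The two edges contribute to $\Omega_\pp$ the matrix
\[
\tfrac12 \ep(k) \big( f \wedge \ell_{k-1}(\al_i^\vee) - f' \wedge \ell_{k-1}(\al_j^\vee) + \lcor \al_i^\vee, \al_j^\vee \rcor f \wedge f' \big).
\]
This is unchanged when $(\ep(k), i, f)$ and $(-\ep(k), j, f')$ are interchanged. So $\Omega_{\pp'}$ is the renumbering of $\Omega_\pp$.

\emph{Case 2: edges $k$, $k+1$ of opposite signs and the same color $i$ are interchanged.} Put $h := \ell_k(\nu_i)$. By \eqref{column}, $\bb^k = \ep(k)(h - e_{k^-} - e_{k+1})$. In the notation of (D2), $x_{k^-} = t_{01}$, $x_{k+1} = t_{10}$, $M(h) = \Pi$, and $x_k$ is $t_{00}$ or $t_{11}$. In these two cases the mutated variable
\[
x'_k = M(-e_k + e_{k^-} + e_{k+1}) + M(-e_k + h)
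\]
equals, respectively,
\[
t_{00}^{-1}(q_i t_{01} t_{10} + \Pi) = t_{11} \qquad \text{and} \qquad (q_i t_{01}t_{10} + \Pi) t_{11}^{-1} = t_{00} .
\]
So $\mu_k$ produces the variables of $\pp'$. The two edges contribute to $\Omega_\pp$ the matrix
\[
\tfrac{\ep(k)}{2d_i} (2e_k - e_{k^-} - e_{k+1}) \wedge (2e_k - h) = \tfrac{1}{2d_i} \, \bb^k \wedge (2e_k - h),
\]
and no other summand involves $e_k$. Now $E$ fixes $\bb^k$ and $h$, and $E e_k \equiv h - e_k$ modulo $\Zset \bb^k$. So $E$ negates this contribution, and $E \Omega_\pp E^T = \Omega_{\pp'}$.

\emph{Case 3: the last sign is changed.} Put $i := \eta(n)$ and $h := \ell_n(\nu_i)$. The involution $g$ that sends $e_n$ to $h - e_n$ and fixes the other $e_j$ is a frozen change. By (D1) and (D3), $Mg$ has the variables of $\pp'$. Only the last summand of $\Omega_\pp$ involves $e_n$, and it equals
\[
\tfrac{\ep(n)}{2d_i} (\tfrac12 h - e_{n^-}) \wedge (2e_n - h).
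\]
It is negated by $g$, so $g \Omega_\pp g^T = \Omega_{\pp'}$. \qed

\section{The Berenstein--Zelevinsky conjecture}
\label{final}
In this section we compare $R$ with the upper bound of a single seed and complete the proof.

\subsection{The seed on the side $a=0$}
Consider the path $(0,n) \to \cdots \to (0,0)$. We renumber its cluster variables from the other end:
\[
y_{-i} := D^i_{0,0} \quad (i \in [1,r]), \qquad y_b := D^{i_b}_{0,b} \quad (b \in [1,n]).
\]
From now on $M$, $\cT$, $\cV$, $e_j$ and $\bb^j$ refer to this seed and this numbering. The symbols $j^\pm$ refer to the coloring in which $-i$ has color $i$ and $b \geq 1$ has color $i_b$. The exchangeable indices are the $j \ge 1$ with $j^+ \ne \infty$.

For $b \in [1,n]$, let $h_b$ be the exponent vector of the monomial $D^{\nu_{i_b}}_{0,b}$. It is a nonnegative combination of vectors $e_j$, where $j<b$ has color other than $i_b$. Put $g_b := h_b - e_b - e_{b^-}$. All signs on the path are $+1$, so the sum in \eqref{column} telescopes, and
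\begin{equation}
\label{telescope}
\bb^j = e_{j^-} - e_{j^+} + h_{j^+} - h_j = g_{j^+} - g_j .
\end{equation}
In particular, condition (i) of Proposition \ref{pdivision} holds.

\subsection{The two inclusions}

\begin{proposition}
\label{pone}
$\cV \subseteq R \cap \cA$.
\end{proposition}

\begin{proof}
Fix $b \in [1,n]$, put $i := i_b$, and consider
\[
\chi_a := (D^i_{a,b-1})^{-1} D^i_{a,b}, \qquad a \in [0,b-1].
\]
Then $\chi_0 = y_{b^-}^{-1} y_b$. If $i_a \ne i$, then $\chi_a = \chi_{a-1}$. If $i_a = i$, then (D2) gives
\[
\chi_a - \chi_{a-1} = t_{10}^{-1} t_{11} - t_{00}^{-1} t_{01} = t_{10}^{-1} t_{00}^{-1} \Pi .
\]
Therefore each $\chi_a - \chi_0$ is a rational expression in the elements $D^\la_{a',b-1}$. Together with (D1) and (D3), this shows by induction on $b$ that all $D^\la_{a,b}$ lie in $\Fract \cT_{\le b}$ and that
\[
\chi_{b-1} - y_{b^-}^{-1} y_b \in \Fract \cT_{<b} .
\]

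For $j \in \ex$, take $b := j^+$ and $z_j := \chi_{b-1}$. By \eqref{inboth} and \eqref{Laurent}, $z_j \in R \cap \cA \subseteq \cV \subseteq \cT$. Also $\cT \cap \Fract \cT_{<b} = \cT_{<b}$, as one sees by grading $\cT$ by the exponents of the remaining variables. So condition (ii) of Proposition \ref{pdivision} holds. By \eqref{inboth}, all the generators of $\cV$ provided by that proposition lie in $R \cap \cA$.
\end{proof}

\begin{proposition}
\label{ptwo}
$R \subseteq \cV$.
\end{proposition}

\begin{proof}
Among the generators in Corollary \ref{cgen}, the elements $D^i_{0,m}$, $(D^i_{0,n})^{\pm1}$ and $(D^i_{m,m})^{-1}$ lie in $\cA \subseteq \cV$. It remains to treat $\De_{s_i\vpi_i, w^{-1}\vpi_i}$. Fix $i$ and put
\[
Y_b := \begin{cases} \phi_1(\De_{s_i\vpi_i, \sig_b\vpi_i}), & \text{if } b \le m, \\ \De_{s_i\vpi_i, \tau_b\vpi_i}, & \text{if } b \ge m, \end{cases}
\qquad \theta_b := (D^i_{0,b})^{-1} Y_b .
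\]
The two formulas agree for $b=m$. We have $\theta_0 = 0$, because $\De_{s_i\vpi_i,\vpi_i}$ vanishes on $\cB^+$. If $i_b \ne i$, then $\theta_b = \theta_{b-1}$. If $i_b = i$, then Lemma \ref{lminors}(b),(c) with $\sig = 1$ give
\[
y_{b^-} y_b = q_i y_b y_{b^-}, \qquad y_{b^-} Y_b - q_i y_b Y_{b-1} = M(h_b).
\]
Hence $\theta_b - \theta_{b-1} = y_b^{-1} y_{b^-}^{-1} M(h_b) = q_i^{-1/2} M(g_b)$. Summing over $b$,
\begin{equation}
\label{potential}
\De_{s_i\vpi_i, w^{-1}\vpi_i} = q_i^{-1/2} D^i_{0,n} \sum_{b \,:\, i_b = i} M(g_b) .
\end{equation}

The sum lies in $\cT$. Let $j \in \ex$. Monomials with a nonnegative exponent of $y_j$ lie in $\cT^{[j]}$. A negative exponent of $y_j$ occurs in the sum only if $i_j = i$, and then exactly for $b = j$ and $b = j^+$, where it is $-1$. By \eqref{telescope} and \eqref{rho}, these two terms add up to
\[
M(g_j) + M(g_j + \bb^j) = \rho(M(g_j)) \in \cT^{[j]} .
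\]
So the sum lies in $\cV$, and so does $\De_{s_i\vpi_i, w^{-1}\vpi_i}$.
\end{proof}

\subsection{Proof of the Main Theorem}
Propositions \ref{pone} and \ref{ptwo}, together with \eqref{Laurent}, give
\[
R \subseteq \cV \subseteq R \cap \cA \subseteq \cA \subseteq \cU \subseteq \cV .
\]
Hence $R = \cA = \cU$, and in particular $\cF = \Fract R$. By Theorem \ref{tpaths}, $\cA$ and $\cU$ are the quantum cluster algebra and the upper quantum cluster algebra of the seed of every path. The paths ending at $(m,m)$ give the Berenstein--Zelevinsky seeds of all shuffles, including the unshuffled word. \qed

\end{document}
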